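\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ve}{\varepsilon}

\title{Hyperk\"ahler Gauge Models and\\
Partial Breaking of $\CN=2$ Supersymmetry\\
for an Arbitrary Gauge Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify locally the hypermultiplet geometries on which rigid $\CN=2$ supersymmetry is spontaneously broken to $\CN=1$. They correspond one to one to an arbitrary hyperk\"ahler manifold of four dimensions less, together with an arbitrary superpotential having a critical point. Gauging them gives two-derivative models of partial breaking for every compact gauge group and every hypermultiplet representation, with no need for a $U(1)$ factor or a Fayet-Iliopoulos term. We determine their vacua and the masses on the Coulomb vacua. We also show that the known coupling of fundamental hypermultiplets to the $U(N)$ model with a magnetic Fayet-Iliopoulos term leaves no supersymmetry on its Coulomb vacua, and we replace it by a consistent $U(N)$ model.
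\end{abstract}

\section{Introduction}

The algebra of rigid supercharges suggests that extended supersymmetry is either broken completely or not at all. The algebra of currents is less restrictive. It allows a constant matrix $C$ in
\begin{equation}
\{\bar Q^J_{\dot\alpha},{\mathcal S}^m_{\alpha I}\}
=2(\sigma^n)_{\alpha\dot\alpha}\delta_I^J\,T^m_n
+(\sigma^m)_{\alpha\dot\alpha}C_I{}^J ,
\label{current}
\end{equation}
and one supersymmetry can then survive alone \cite{HP}. Antoniadis, Partouche and Taylor realized this with abelian vector multiplets and electric and magnetic Fayet-Iliopoulos (FI) terms \cite{APT}. Fujiwara, Itoyama and Sakaguchi (FIS) extended the mechanism to $U(N)$, found vacua with gauge group $\prod_kU(N_k)$ and computed their spectrum \cite{FIS,review}. They also proposed a coupling to fundamental hypermultiplets \cite{FIS4,review}, meant to overcome the obstruction found in \cite{PP,IZ}. See \cite{Fuji,ADJ,ADFT} for later developments. All these models need a $U(1)$ factor.

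Hypermultiplets offer a second mechanism. Antoniadis, Derendinger and Markou obtained partial breaking with any number of deformed tensor multiplets \cite{ADM}. Their target spaces are those of the rigid c-map \cite{CFG}, and the superpotential depends on at most half of the chiral fields. Farakos, Ko\v c\'\i, Tartaglino-Mazzucchelli and von Unge organized such deformations by a spontaneously broken central charge \cite{FKTU}, an idea familiar from nonlinear realizations \cite{BG}. Among deformed tensor multiplets they found no other interacting two-derivative model. To our knowledge, the general hypermultiplet geometry that allows partial breaking has not been determined.

We determine it here. A massive $\CN=2$ sigma model is given by a hyperk\"ahler manifold $M$ and a central charge $Z=X+iY$, where $X$ and $Y$ are commuting triholomorphic Killing vectors \cite{GTT}. A point preserves exactly one supersymmetry when $Y=\CJ X\neq0$ there, for one of the complex structures $\CJ$. Our main result is the following.
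\begin{quote}
\textbf{Theorem.} \textit{Fix $f>0$ and $n\geq0$. Up to isomorphism, there is a one-to-one correspondence between}

\textit{(a) germs $(M,p)$ of hyperk\"ahler manifolds of real dimension $4n+4$, with commuting triholomorphic Killing vectors $X,Y$ such that $Y=\CJ X$ and $|X|=f/2$ at $p$;}

\textit{(b) germs $(M_0,p_0)$ of hyperk\"ahler manifolds of real dimension $4n$, with a holomorphic function $W(v,q)$ on ${\mathbb C}\times(M_0,\CJ)$ such that $W=dW=0$ at $(0,p_0)$.}

\textit{As a holomorphic symplectic manifold, $M={\mathbb C}^2_{(v,w)}\times M_0$, and $W$ is the superpotential of the sigma model. The symmetry group of $(M,p,Z)$ equals that of $(M_0,p_0,W)$.}
\end{quote}
In other words, the explicit breaking $\CN=2\to\CN=1$ caused by any such superpotential becomes spontaneous, in a unique way, once one hypermultiplet $(v,w)$ is added. Every partially broken sigma model arises in this way.

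The last statement of the theorem allows us to gauge any compact group that fixes $p_0$ and preserves $W$. For $U(N)$ this gives partial breaking with fundamental quarks and an arbitrary quark superpotential. For semisimple groups it gives models which the FI mechanism cannot produce. As in \cite{APT,FIS,ADM}, the analysis is classical and the Lagrangians are effective ones. The metrics are local. For flat $M_0$ and polynomial $W$ they extend over any given ball when $f$ is large enough.

Sections 2 and 3 set up the gauge model and the condition for partial breaking. The theorem is proved in section 4. Sections 5 and 6 treat the vacua and the masses. Section 7 returns to $U(N)$ with fundamental hypermultiplets.

\section{$\CN=2$ gauge model with a central charge}

Let $\omega_A=g(\CJ_A\,\cdot\,,\cdot)$, $A=1,2,3$, be the K\"ahler forms of $M$. We write
\begin{equation}
\CJ=\CJ_3,\qquad
\omega=\omega_3=\tfrac i2\,g_{i\bar\jmath}\,dz^i\wedge d\bar z^j,\qquad
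\Omega=\omega_1+i\omega_2 .
\end{equation}
Gauntlett, Tong and Townsend showed that the general massive $\CN=2$ sigma model on $M$ is specified by two triholomorphic Killing vectors $X,Y$, that the only further condition is $[X,Y]=0$, and that the potential is proportional to $|X|^2+|Y|^2$ (section 2.3 of \cite{GTT}).

The three functions $\omega_A(X,Y)$ are constant, because $d\,\iota_Y\iota_X\omega_A=\iota_{[Y,X]}\omega_A=0$. They need not vanish. After a rotation of the complex structures we have
\begin{equation}
\Omega(X,Y)=0,\qquad \omega(X,Y)=\tfrac14f^2,\qquad f\geq0 .
\label{pairing}
\end{equation}
Define the holomorphic function $W$ by $\iota_Z\Omega=-dW$. Then
\begin{equation}
\CV=|X|^2+|Y|^2=|Y-\CJ X|^2+\tfrac12f^2
=g^{i\bar\jmath}\partial_iW\,\partial_{\bar\jmath}\bar W+\tfrac12f^2 .
\label{pot}
\end{equation}

Let a compact group $G$ act on $M$ by triholomorphic Killing vectors $k_a$ with equivariant moment maps, and put $\iota_{k_a}\Omega=-d\mu_a$. We require
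\begin{equation}
[k_a,Z]=0,\qquad \omega_A(k_a,Z)=0 .
\label{compat}
\end{equation}
The second condition says that $Z$ preserves the moment maps. The model is $\CL=\CL_V+\CL_H$, where
\begin{equation}
\CL_H=\int d^2\theta d^2\bar\theta\,(K+\Gamma)
+\Big[\int d^2\theta\,(W+\Phi^a\mu_a)+c.c.\Big]-\tfrac12f^2 .
\label{LH}
\end{equation}
Here $K$ is a K\"ahler potential of $M$ and $\Gamma$ is the usual term which gauges its isometries \cite{Hull}. The adjoint chiral superfield $\Phi^a$ has scalar component $A^a$, and a numerical factor has been absorbed into it. $\CL_V$ is the $\CN=2$ vector multiplet Lagrangian of a $G$-invariant prepotential $\CF(\Phi)$.

To see that $\CL$ has $\CN=2$ supersymmetry, start from the six-dimensional sigma model coupled to off-shell vector multiplets \cite{ST}. Its hypermultiplet action is invariant by itself. By (\ref{compat}), $X$ and $Y$ generate commuting global symmetries of this action which commute with supersymmetry. We may therefore reduce it with $\partial_4\phi=X$, $\partial_5\phi=Y$ and keep all eight supercharges. The result is the ordinary four-dimensional gauged action with $A^ak_a$ replaced by
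\begin{equation}
Z_A=X_A+iY_A=Z+A^ak_a .
\end{equation}
The fermion mass terms are linear in $Z_A$, so they are those of the superpotential $W+A^a\mu_a$. For the scalar potential we use
\[
|X_A|^2+|Y_A|^2=|Y_A-\CJ X_A|^2+\tfrac12f^2
+2\,{\rm Re}A^a\,{\rm Im}A^b\,\omega(k_a,k_b).
\]
The first term is the F-term potential of the hypermultiplets. The last is independent of $Z$ and is part of the usual D-term potential. This gives (\ref{LH}). Finally, $\CL_V$ is separately invariant.

No FI term is needed in what follows, but one may be added. Suppose a central generator $t_0$ does not act on $M$. Then $\CL_V$ may contain the FI superpotential $e\Phi^0+m\CF_0$, with $e$ complex. Its invariance uses only the gauge invariance of $\CF$, and only the transformation law of the multiplet along $t_0$ is deformed \cite{APT,IZ,FIS4}. That multiplet is absent from $\CL_H$, so the sum remains invariant.

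\section{$\CN=2$ supersymmetry transformation}

Let $\eta_1$ be the parameter of the supersymmetry that is manifest in (\ref{LH}), and $\eta_2$ that of the second one. On constant scalar backgrounds the hyperino variation of \cite{GTT} reads, up to constant phases,
\begin{equation}
\delta\chi^i=\sqrt2\,\eta_1F^i+\sqrt2\,\eta_2\,\bar Z_A^{\,i},\qquad
F^i=-g^{i\bar\jmath}\,\overline{\partial_j(W+A^a\mu_a)} .
\label{shift}
\end{equation}
Here $\bar Z_A^{\,i}$ are the $(1,0)$ components of $X_A-iY_A$. The $\eta_1$ term vanishes exactly when $Y_A=\CJ X_A$. Other combinations of $\eta_1$ and $\eta_2$ give the same condition with a rotated complex structure.

Consider a vacuum with $[A,\bar A]=0$, as in \cite{FIS}, which preserves one supersymmetry. The vectors $X_A,Y_A$ then commute and have the same pairings (\ref{pairing}) as $X,Y$. If $f=0$, both vanish at the vacuum and the hyperinos do not shift. If $f>0$, (\ref{pairing}) forces the complex structure to be $\CJ$. Renaming $Z_A$ as $Z$, we obtain at the vacuum point $p$
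\begin{equation}
Y=\CJ X,\qquad |X|=f/2 .
\label{vac}
\end{equation}
In particular $Z^i(p)=0$. These are the data (a) of the theorem.

\section{Geometry of the hypermultiplets}

We use the twistor description of hyperk\"ahler metrics \cite{HKLR}, with patches glued by canonical transformations as in \cite{LR,APSV}. Subsection 4.1 is that known construction, in a gauge fixed by the base point. The gauge is analogous to the normalized potentials of harmonic map theory \cite{DPW}. We include a proof because we need the uniqueness it provides.

\subsection{Gluing maps}

Let $\ve$ be the standard real symplectic matrix, with $\ve^T=\ve^{-1}=-\ve$. On a hyperk\"ahler manifold of real dimension $4k$, call holomorphic coordinates $z$ centered at $p$ \emph{adapted} if
\[
\Omega=\tfrac12\ve_{ij}dz^i\wedge dz^j,\qquad g_{i\bar\jmath}(p)=\delta_{ij}.
\]
They exist by Darboux's theorem. For functions or forms $h(\zeta)$ on the manifold, and for families $\Theta_\zeta$ of holomorphic maps, define
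\[
\breve h(\zeta)=\overline{h(-1/\bar\zeta)},\qquad
\breve\Theta_\zeta(z)=\overline{\Theta_{-1/\bar\zeta}(\bar z)} .
\]
The two-form
\begin{equation}
\Omega(\zeta)=\Omega-2i\zeta\omega+\zeta^2\bar\Omega=\zeta^2\breve\Omega(\zeta)
\label{pencil}
\end{equation}
is closed and has rank $2k$ for every $\zeta$.

We call a family \emph{regular inside} if it is holomorphic in $(\zeta,z)$ near $\{|\zeta|\leq1\}\times\{0\}$. We call it \emph{regular outside} if the same holds with $1/\zeta$ in place of $\zeta$. A \emph{gluing map} is a family $\Theta_\zeta$ such that
\begin{itemize}
\item[(i)] $\zeta\Theta_\zeta(z)=\ve z+O(z^2)$ is regular outside;
\item[(ii)] $\zeta\Theta_\zeta$ preserves $\Omega$;
\item[(iii)] $\breve\Theta_\zeta\circ\Theta_\zeta={\rm id}$ for $|\zeta|=1$.
\end{itemize}
\begin{quote}
\textbf{Lemma 1.} \textit{Germs of hyperk\"ahler structures with adapted coordinates $z$ correspond one to one to gluing maps. The two are related by functions $\bs z(\zeta)$, holomorphic in the unit disc, which satisfy}
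\begin{equation}
\bs z(0)=z,\qquad \breve{\bs z}=\Theta_\zeta(\bs z)\ \ (|\zeta|=1),\qquad
\Omega(\zeta)=\tfrac12\ve_{ij}d\bs z^i\wedge d\bs z^j .
\label{RH}
\end{equation}
\end{quote}
For flat space, $\bs z=z-\zeta\ve\bar z$ and $\Theta^{\rm fl}_\zeta(z)=\ve z/\zeta$.

First let the metric be given. It is Ricci-flat and K\"ahler, hence real analytic, so we may replace $\bar z$ by an independent variable $\tilde z$. Put
\begin{equation}
\Sigma=\{\tilde z=0\}.
\end{equation}
On $\Sigma$ the form $\Omega(\zeta)$ restricts to $\Omega$. The leaves of $\ker\Omega(\zeta)$ are therefore transverse to $\Sigma$. Define $\bs z(\zeta)$ to be constant on the leaves and equal to $z$ on $\Sigma$. This can be done on one neighborhood of $p$ for all $|\zeta|\leq2$, and it gives the first and last equations of (\ref{RH}).

By (\ref{pencil}), $\breve{\bs z}$ is constant on the same leaves. Hence $\breve{\bs z}=\Theta_\zeta(\bs z)$ with $\Theta_\zeta=\breve{\bs z}|_\Sigma$. This family is regular outside, and it vanishes at $\zeta=\infty$ because $\breve{\bs z}(\infty)=\tilde z$. Its linear part is the flat one. This proves (i). Property (ii) is (\ref{pencil}) restricted to $\Sigma$, and (iii) follows by conjugating $\breve{\bs z}=\Theta(\bs z)$.

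Conversely, let $\Theta$ be given. We look for absolutely convergent series $\bs z=\sum_{l\geq0}z_l\zeta^l$ and $\tilde{\bs z}=\sum_{l\geq0}\tilde z_l\zeta^{-l}$ on the unit circle with
\begin{equation}
\tilde{\bs z}=\Theta_\zeta(\bs z),\qquad z_0=z,\qquad \tilde z_0=\tilde z .
\label{RHc}
\end{equation}
This is an analytic equation in the Banach algebra of such series. Its linearization at zero is
\[
(\bs z,\tilde{\bs z})\mapsto(\tilde{\bs z}-\ve\bs z/\zeta,\;z_0,\;\tilde z_0),
\]
which is an isomorphism, as one sees coefficient by coefficient. By the implicit function theorem there is a unique small solution, holomorphic in $(z,\tilde z)$. By (iii) and uniqueness, $\tilde{\bs z}=\breve{\bs z}$ when $\tilde z=\bar z$.

By (ii), $\ve_{ij}d\bs z^i\wedge d\bs z^j=\zeta^2\ve_{ij}d\breve{\bs z}^i\wedge d\breve{\bs z}^j$. Comparing Fourier coefficients shows that $\frac12\ve_{ij}d\bs z^i\wedge d\bs z^j$ has the form (\ref{pencil}), with $\omega$ real and closed. In the basis $(dz,d\bar z)$ its matrix is
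\[
\begin{pmatrix}\ve+\zeta\alpha&\zeta g\\-\zeta g^T&\zeta\beta+\zeta^2\ve\end{pmatrix},
\]
where $\alpha$ and $\beta$ come from the $(2,0)$ and $(0,2)$ parts of $\omega$. The rank is $2k$, so the Schur complement vanishes:
\[
\zeta\beta+\zeta^2\ve+\zeta^2g^T(\ve+\zeta\alpha)^{-1}g=0 .
\]
Thus $\beta=0$, then $\alpha=0$ by reality, and $g^T\ve g=\ve$. Also $g(0)=1$. So $g$ and $\Omega$ define an almost hyperhermitian structure whose three two-forms are closed. Such a structure is hyperk\"ahler (Lemma 6.8 of \cite{Hitchin}).

For $\tilde z=0$, property (i) shows that the solution of (\ref{RHc}) is $\bs z=z$, $\tilde{\bs z}=\Theta_\zeta(z)$. Together with uniqueness, this shows that the two constructions are inverse to each other, and the lemma follows.

A change $\varphi$ of adapted coordinates preserves $\Sigma$. It therefore acts by $\bs z\to\varphi(\bs z)$ and $\Theta\to\bar\varphi\circ\Theta\circ\varphi^{-1}$.

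\subsection{A canonical transformation}

Write $z=(v,w,q)$, so that $\Omega=dv\wedge dw+\Omega_0$ with $\Omega_0=\frac12\ve_{ij}dq^i\wedge dq^j$. Let $W(v,q)=O(z^2)$ be holomorphic. We regard $v$ as a time and $W/f\zeta$ as a Hamiltonian:
\begin{equation}
\frac{dq}{dv}=\frac1{f\zeta}\,\ve\,\partial_qW(v,q).
\label{flow}
\end{equation}
Let $r_\zeta(v,q)$ be the position at time $0$ of the trajectory which is at $q$ at time $v$. Define
\begin{equation}
\Lambda_\zeta(v,w,q)=(v,u,r)=\Big(v,\ w+\frac{W(v,q)}{f\zeta},\ r_\zeta(v,q)\Big).
\label{Lambda}
\end{equation}
We need three properties of this map.

First, $\Lambda_\zeta(z)=z+O(z^2)$ is regular outside. This is immediate from the definition.

Secondly, $\Lambda_\zeta$ preserves $\Omega$. The closed form $\Omega_0-dv\wedge dW/f\zeta$ annihilates the tangents to the trajectories (\ref{flow}), and it equals $\Omega_0$ at $v=0$. It is therefore $r_\zeta^*\Omega_0$. Adding $dv\wedge du$ gives $\Omega$.

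Thirdly, the rescaled map $L_\zeta(z)=\zeta^{-1}\Lambda_\zeta(\zeta z)$ is regular \emph{inside}. Indeed, $L_\zeta$ is given by (\ref{flow}) and (\ref{Lambda}) with $W(z)/f\zeta$ replaced by $W(\zeta z)/f\zeta^2$, which is holomorphic at $\zeta=0$ because $W=O(z^2)$. Since $L_\zeta(z)=z+O(z^2)$, its inverse is also regular inside.

Now let $\Theta^0_\zeta$ act on $q$ and let $\Theta^{\rm fl}_\zeta$ act on $(v,w)$. Put
\begin{equation}
\Theta=\breve\Lambda^{-1}\circ(\Theta^{\rm fl}\times\Theta^0)\circ\Lambda .
\label{main}
\end{equation}
\begin{quote}
\textbf{Lemma 2.} \textit{$\Theta$ is a gluing map if and only if $\Theta^0$ is.}
\end{quote}
Properties (ii) and (iii), and the linear term in (i), pass directly through (\ref{main}) in both directions. For the regularity in (i), use $\breve L_\zeta(y)=-\zeta\breve\Lambda_\zeta(-y/\zeta)$ to rewrite (\ref{main}) as
\[
-\zeta\Theta=\breve L^{-1}\circ\big(-\zeta\,(\Theta^{\rm fl}\times\Theta^0)\big)\circ\Lambda .
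\]
The maps $\breve L$ and $\Lambda$ and their inverses are regular outside. This proves the lemma.

In terms of $(\bs v,\bs u,\bs r)=\Lambda_\zeta(\bs z)$, the gluing condition for (\ref{main}) is
\begin{equation}
\bs u\equiv\bs w+\frac{W(\bs v,\bs q)}{f\zeta}=\zeta\breve{\bs v},\qquad
\breve{\bs r}=\Theta^0_\zeta(\bs r).
\label{glue}
\end{equation}
The remaining component, $\breve{\bs u}=-\bs v/\zeta$, is the conjugate of the first equation.

\subsection{Construction of $M$}

Let $(M_0,W)$ be given, and let $\Theta^0$ be the gluing map of $M_0$. By the two lemmas, (\ref{main}) defines a hyperk\"ahler germ $M$.

To find $Z$, consider the Hamiltonian vector fields
\begin{equation}
\xi_\zeta=-\ve\,\partial(W+f\zeta w),\qquad
\xi'_\zeta=-\ve\,\partial(fv)=f\partial_w .
\end{equation}
We have $\xi_\zeta v=-f\zeta$ and $\xi_\zeta q=-\ve\partial_qW$, so $\xi_\zeta$ moves along the trajectories (\ref{flow}) and preserves $r$. It also preserves its own Hamiltonian, which is $f\zeta u$. In the coordinates $(v,u,r)$ we therefore have $\xi_\zeta=-f\zeta\partial_v$ and $\xi'_\zeta=f\partial_u$. For small $c\in{\mathbb C}$, the unit-time flow of $c\,\xi_\zeta+\bar c\,\xi'_\zeta$ is
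\[
\bs v\to\bs v-f\zeta c,\qquad \bs u\to\bs u+f\bar c,\qquad \bs r\to\bs r .
\]
This preserves (\ref{glue}). It also keeps $\bs z$ holomorphic in the disc, because $\xi_\zeta$ and $\xi'_\zeta$ are polynomial in $\zeta$ in the coordinates $z$.

We thus obtain a local action of the abelian group ${\mathbb C}$ on the space of solutions, which is $M$. The flows are canonical, so the action preserves $\Omega(\zeta)$ and is a triholomorphic isometry. Write its generator as $cZ+\bar c\bar Z$. Setting $\zeta=0$ gives
\begin{equation}
Z=f\frac{\partial}{\partial\bar w}-(\ve\,\partial W)^i\frac{\partial}{\partial z^i}.
\label{Z}
\end{equation}
Hence $\iota_Z\Omega=-dW$, and (\ref{vac}) holds at $z=0$. We also record
\begin{equation}
\iota_{\bar Z}\Omega(\zeta)=-f\,d\bs v,\qquad
\iota_Z\Omega(\zeta)=-d\big(W(\bs v,\bs q)+f\zeta\bs w\big).
\label{moment}
\end{equation}

\subsection{Every geometry is of this form}

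Now let $(M,p,Z)$ satisfy (\ref{vac}). Define functions $W,v,\rho$ which vanish at $p$ by
\begin{equation}
\iota_Z\Omega=-dW,\qquad \iota_{\bar Z}\Omega=-f\,dv,\qquad 2i\,\iota_Z\omega=d\rho .
\end{equation}
The functions $W$ and $v$ are holomorphic. We have $\iota_Z\Omega(\zeta)=-dP$ and $\iota_{\bar Z}\Omega(\zeta)=-dP'$, where
\begin{equation}
P=W+\zeta\rho+\zeta^2f\bar v,\qquad
P'=fv-\zeta\bar\rho+\zeta^2\bar W,\qquad P=\zeta^2\breve P' .
\label{P}
\end{equation}
Define one more holomorphic function $w$ on $M$ by
\begin{equation}
fw(z)=\rho(z,\tilde z=0).
\label{w}
\end{equation}

The components $Z^i$ are holomorphic and vanish at $p$. The $(0,1)$ components of $\bar Z$ thus depend only on $\tilde z$ and vanish on $\Sigma$. So $\bar Z$ is tangent to $\Sigma$. This has two consequences.

First, (\ref{pairing}) gives $\bar Z\rho=2i\omega(Z,\bar Z)=f^2$ and $\bar ZW=0$. Restricting the former to $\Sigma$ gives $\bar Zw=f$, so $v$ and $w$ are canonically conjugate. In an adapted frame with $\bar Z(p)=f\partial/\partial z^2$, their differentials at $p$ are $dz^1$ and $dz^2$. By Darboux's theorem they can be completed to adapted coordinates $(v,w,q)$. The equation $\bar ZW=0$ then says that $W=W(v,q)$, and $Z^i(p)=0$ says that $W=O(z^2)$.

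Secondly, $\omega$ restricts to zero on $\Sigma$, so $d\bar\rho=-2i\iota_{\bar Z}\omega$ does too. Hence $\bar\rho=\bar v=\bar W=0$ on $\Sigma$, and
\[
P'|_\Sigma=fv,\qquad P|_\Sigma=W(v,q)+f\zeta w .
\]

Both $P$ and $P'$ are constant on the leaves of $\ker\Omega(\zeta)$, since their differentials are contractions of $\Omega(\zeta)$. By the definition of $\bs z$,
\[
P'=f\bs v,\qquad P=W(\bs v,\bs q)+f\zeta\bs w .
\]
The relation $P=\zeta^2\breve P'$ is now the first equation of (\ref{glue}). Since $\Lambda$ is canonical,
\[
\Omega(\zeta)=\zeta\,d\bs v\wedge d\breve{\bs v}+\tfrac12\ve_{ij}d\bs r^i\wedge d\bs r^j .
\]
The first term satisfies the reality condition (\ref{pencil}) by itself. Therefore
\[
\ve_{ij}d\bs r^i\wedge d\bs r^j=\zeta^2\ve_{ij}d\breve{\bs r}^i\wedge d\breve{\bs r}^j .
\]
On the complexification, the submersions $\bs r$ and $\breve{\bs r}$ thus have the same fibers, and $\breve{\bs r}=\Theta^0_\zeta(\bs r)$ for some family $\Theta^0$. So the gluing map of $M$ has the form (\ref{main}). By Lemmas 2 and 1, $\Theta^0$ defines a hyperk\"ahler germ $M_0$. The construction of subsection 4.3 returns $M$ from $(M_0,W)$. It also returns $Z$, which is determined by $\iota_Z\Omega$ and $\iota_{\bar Z}\Omega$.

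It remains to check uniqueness. The functions $v$, $w$ and $W$ were defined without any choice. For the manifold built in subsection 4.3 they are the original ones, by (\ref{moment}) restricted to $\Sigma$. The coordinates $q$ Poisson-commute with $v$ and $w$, so they are fixed up to a change $q\to\varphi(q)$ of adapted coordinates. Equations (\ref{flow})--(\ref{main}) are covariant under this change, which only relabels the points of $M_0$. Hence the isomorphisms of the data (a) are exactly the maps $(v,w,q)\to(v,w,\varphi(q))$ with $\varphi$ an isomorphism of the data (b). This completes the proof of the theorem.

In particular, a compact symmetry group $G$ of $(M_0,p_0,W)$ acts on $M$, with the same holomorphic moment maps $\mu_a(q)$ as on $M_0$. Moment maps normalized to vanish at the fixed point $p$ are equivariant. The constants $\omega_A(k_a,Z)$ vanish because $k_a(p)=0$. So (\ref{compat}) holds and $G$ can be gauged.

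\subsection{K\"ahler potential}

From now on $M_0={\mathbb C}^{2n}$ is flat, $G$ acts through an arbitrary homomorphism $G\to Sp(n)$, and $W=O(z^2)$ is an arbitrary invariant polynomial.

On any given ball, (\ref{main}) is analytic in $1/f$ near $1/f=0$, where it reduces to $\Theta^{\rm fl}$. At that value (\ref{RHc}) is linear and invertible for all $(z,\tilde z)$. The implicit function theorem with parameter $1/f$ gives the following.
\begin{quote}
\textit{For every $R$ there is an $f_0$ such that, for $f>f_0$, the metric is defined and positive on $|z|\leq R$. It is a convergent series in $1/f$ which starts with the flat metric.}
\end{quote}
The vector (\ref{Z}) is triholomorphic and Killing on the whole ball, by analyticity. The formula
\[
K=\int_0^1\!\!\int_0^1z^i\bar z^j\,g_{i\bar\jmath}(sz,t\bar z)\,ds\,dt
\]
gives a $G$-invariant K\"ahler potential there, equal to $|z|^2+O(1/f)$.

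For computations, note that the term of order $\zeta$ in (\ref{RH}) is $-2i\omega=dz^i\wedge d(\ve z_1)_i$. So any real $K$ with $\partial_iK=(\ve z_1)_i$ is a K\"ahler potential. Put
\begin{equation}
\CH(v,q)=\int_0^vW(t,q)\,dt .
\end{equation}
Then $\Lambda=z-\ve\partial\CH/f\zeta+O(f^{-2})$, and to this order the gluing condition is
\[
\breve{\bs z}+\frac\zeta f\,\ve\,\partial\bar\CH(\breve{\bs z})
=\frac{\ve\bs z}\zeta+\frac{\partial\CH(\bs z)}{f\zeta^2}.
\]
Its $\zeta^0$ coefficient gives $\ve z_1$, which integrates to
\begin{equation}
K=|z|^2-\frac1{2f}\Big[\partial_i\partial_j\CH\,(\ve\bar z)^i(\ve\bar z)^j+c.c.\Big]+O(f^{-2}).
\end{equation}

In one case the series can be summed. Suppose that $z=(x,y)$ with $\Omega=dx^\alpha\wedge dy_\alpha$, that $v$ is one of the $x$, and that $W$ depends only on $x$. The gluing condition is then exactly $\bs y+\partial\CH(\bs x)/f\zeta=\zeta\breve{\bs x}$. With $S=\partial^2\CH(x)/f$, its Fourier coefficients give
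\begin{gather*}
\bs x=x-\zeta\bar b+\zeta^2\,\overline{\partial\CH}/f,\qquad y=b+S\bar b,\\
y_1=\bar x-S\,\overline{\partial\CH}/f-\partial^3\CH(\bar b,\bar b)/2f .
\end{gather*}
The equations $\partial_xK=y_1$ and $\partial_yK=\bar b$ are solved by
\begin{equation}
K=|x|^2-\frac{|\partial\CH|^2}{f^2}+{\rm Re}\,(y\cdot\bar b),\qquad b+S\bar b=y .
\label{closed}
\end{equation}
This metric is positive wherever $\|S\|<1$, since it is positive at $y=0$ and $g^T\ve g=\ve$ prevents it from degenerating. It is a rigid c-map metric, of the type used in \cite{ADM}, written in a bounded frame. For $n=0$ the theorem shows that there is no other possibility. For $n>0$, both $M_0$ and the dependence of $W$ on all of $q$ are free.

\section{Analysis of vacua}

Take a quadratic prepotential $\CF_G$ for $G$. The superpotential of the gauge model is exactly
\begin{equation}
W_{\rm tot}=U(A)+A^a\mu_a(q)+W(v,q),
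\label{Wtot}
\end{equation}
with $U=0$ if there are no FI terms.

Any invariant polynomial $U$ can be included by the FI mechanism; compare \cite{Fuji}. Add a $U(1)$ factor under which everything is neutral, and take
\begin{equation}
\CF=\CF_G(A)+\tfrac i2(A^0)^2+\frac{A^0\,U(A)}m,\qquad e=-im .
\label{spectator}
\end{equation}
Then $eA^0+m\CF_0=U(A)$. We set the modulus $A^0$ to zero. The vector multiplet metric is positive on any given ball when $m$ is large.

Suppose $W=W(q)$. As $f,m\to\infty$, the hypermultiplet $(v,w)$ and the extra $U(1)$ become free. What remains is the ordinary $\CN=2$ gauge theory deformed by $U(A)+W(q)$. Every such deformation is therefore a limit of a spontaneously broken theory.

\subsection{Gauge symmetry breaking}

Take $z=0$, and let $\langle A\rangle$ be a critical point of $U$ in the complexified Cartan subalgebra. All F-terms and D-terms vanish, for every $f$. On these Coulomb vacua, $G$ is broken to the centralizer $H$ of $\langle A\rangle$. For $G=U(N)$ and eigenvalues $\lambda^{(k)}$ of multiplicity $N_k$, we have $H=\prod_kU(N_k)$.

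The other supersymmetric vacua of the limiting theory, including its Higgs vacua, also persist.
\begin{quote}
\textit{Take any supersymmetric vacuum of (\ref{Wtot}) with canonical kinetic terms. For large $f$ and $m$, the $\CN=2$ model has a supersymmetric vacuum with the same values of all holomorphic gauge invariants.}
\end{quote}
Let $\mathcal O$ be the orbit of the given vacuum under the complexified gauge group. The F-terms vanish on all of $\mathcal O$, since (\ref{Wtot}) does not depend on $f$ or $m$. By the Kempf-Ness theorem \cite{KN}, $\mathcal O$ is closed and the canonical K\"ahler potential $K_\infty$ takes its minimum $K_{\min}$ on $\mathcal O$ at the given vacuum.

The set ${\mathcal O}\cap\{K_\infty\leq K_{\min}+1\}$ is compact. For large $f$ and $m$ the true invariant K\"ahler potential differs from $K_\infty$ by less than $\frac12$ on it, and so has an interior minimum. The D-terms are the derivatives of this potential along $\mathcal O$, and they vanish there.

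\subsection{Partial supersymmetry breaking}

On all these vacua the first supersymmetry is unbroken. The gauge Killing vectors have no $w$ component, so (\ref{shift}) and (\ref{Z}) give
\begin{equation}
\langle\delta\chi^w\rangle=\sqrt2\,f\,\eta_2 .
\end{equation}
Exactly $\CN=1$ supersymmetry remains.

On the Coulomb vacua without FI terms, $\chi^w$ is the Nambu-Goldstone (NG) fermion. Its scalar partner $w$ is the NG boson of the complex central charge. With (\ref{spectator}), the NG fermion is a mixture of $\chi^w$ and the gaugino of the extra $U(1)$.

The constant $C$ in (\ref{current}) can be read from the Gram matrix of the fermion shifts \cite{ADFT}. For the sigma model, the off-diagonal entry is proportional to $\bar ZW=0$, and the matrix is proportional to
\begin{equation}
\begin{pmatrix}|\partial W|^2&0\\0&|\partial W|^2+f^2\end{pmatrix}
=\CV\,{\bf 1}-\tfrac12f^2\tau_3 .
\end{equation}
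Thus $\omega(X,Y)$ plays the role that the product of the electric and magnetic FI parameters plays in \cite{APT,FIS}.

\section{Mass spectrum}

Consider the Coulomb vacua. There $g_{i\bar\jmath}=\delta_{ij}$ exactly, and all moment maps are $O(z^2)$. The vector multiplets and hypermultiplets therefore do not mix at quadratic order. The masses of the chiral multiplets $(v,q)$ are the singular values of
\begin{equation}
{\mathcal M}_{ij}=\partial_i\partial_j\big(W+\langle A^a\rangle\mu_a\big)\big|_{z=0}.
\label{mass}
\end{equation}
In the vector sector the Higgs mechanism combines each broken generator with one component of $\Phi$. The remaining components receive masses from $U''$, taken in an orthonormal frame. The tree-level spectrum, at finite $f$, is
\begin{equation}
\begin{array}{c|c|c|c}
\mbox{label}&\mbox{$\CN=1$ multiplet}&\mbox{mass}&\mbox{number}\\ \hline
{\rm A}&\mbox{massless vector}&0&\dim H\\
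{\rm B}&\mbox{adjoint chiral}&\mbox{singular values of }U''&\dim H\\
{\rm C}&\mbox{massive vector}&|\alpha(\langle A\rangle)|&\dim G-\dim H\\
{\rm D}&\mbox{chiral }(v,q)&\mbox{singular values of }{\mathcal M}&2n+1\\
{\rm E}&\mbox{NG chiral }w&0&1
\end{array}
\end{equation}
Here $\alpha$ runs over the broken roots. The extra $U(1)$ of (\ref{spectator}), if present, adds one massless vector multiplet and one massless chiral multiplet.

Multiplets A, B and C are of the types found in \cite{FIS}. The masses of type D are restricted only by gauge invariance. For trivial $G$ they are $2n+1$ arbitrary non-negative numbers. In the models of \cite{ADM}, by contrast, at least half of the chiral multiplets are massless.

For example, take $G=SU(N)$ with one adjoint hypermultiplet $(q_1,q_2)$ and $W=m_1{\rm Tr}\,q_1^2+m_2{\rm Tr}\,q_2^2$. Its two chiral multiplets acquire independent masses by spontaneous breaking, although there is no $U(1)$ gauge field. Adding (\ref{spectator}) with $U=m_3{\rm Tr}A^2$ gives the three-mass deformation of $\CN=4$ Yang-Mills theory with arbitrary masses.

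\section{$U(N)$ gauge model with fundamental hypermultiplets}

\subsection{The magnetic FI coupling}

In section 2 we required the generator $t_0$ of the magnetic FI term to act trivially on the hypermultiplets. The model of \cite{FIS4}, reviewed in section 7 of \cite{review}, drops this requirement for fundamental hypermultiplets. We now show that its Coulomb vacua are then not supersymmetric.

Let $s^I$ be the squark doublet, and let $\hat{\mathcal Q}_a^{IJ}=i\bar s^{(I}t_as^{J)}$. The squarks enter the potential given there through
\[
\tfrac14g_{ab}\bs D^{aIJ}\bar{\bs D}^b_{IJ}+\overline{s^I}(\bar AA+A\bar A)s^I,\qquad
\bs D^a=\langle\bs D^a\rangle-2g^{ab}\hat{\mathcal Q}_b+\cdots .
\]
Besides an $SU(2)$-invariant mass term, this contains
\[
-\tfrac12\hat{\mathcal Q}^{IJ}_a\,\langle\bs D^a+\bar{\bs D}^a\rangle_{IJ}.
\]
On the vacua of \cite{review}, each diagonal entry of the triplet $\langle\bs D\rangle$ is $(m/\sqrt N)(0,-i,\pm1)$. Its real part is not zero. In each block $U(N_k)$ the squarks therefore have two different masses, while the quarks have a single Dirac mass. These are the only fields that are odd under the center $-1\in U(N)$, so they have no other possible partners. Bosons and fermions are not degenerate, and no supersymmetry is left.

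One could restore $\CN=1$ supersymmetry by changing the squark masses. The second supersymmetry is then lost, whatever its local, translation-invariant transformation law may be. To see this, recall that the NG fermion of \cite{review} is the gaugino $\lambda^0$ of the overall $U(1)$, so that $\delta\lambda^0=c\,\eta+\cdots$ with $c\neq0$. Expand the Lagrangian and the transformation in powers of the fluctuations. At second order, invariance requires $\delta_0\CL_3+\delta_1\CL_2$ to be a total derivative. Hence $\delta_0\CL_3$ must be a total derivative on solutions of the free equations.

Now $\CN=1$ gauge invariance puts the Yukawa term $\bar Q\psi_Q\lambda^0$ into $\CL_3$, with a coefficient proportional to the $U(1)$ charge of $Q$. In a two-derivative theory this is the only source of the bilinear $\bar Q\,\eta\psi_Q$ in $\delta_0\CL_3$. Since $Q$ and $\psi_Q$ are degenerate, we may insert the solutions $\psi_Q=\psi_0e^{ipx}$ and $\bar Q=e^{-ipx}$. Every bilinear total derivative then vanishes, but $c\,\eta\psi_0$ does not. So the charge must be zero.

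This confirms the obstruction of \cite{PP,IZ}. It does not affect the results of FIS for the pure gauge model or for adjoint hypermultiplets.

\subsection{A consistent model}

Take $G=U(N)$ with $N_f$ flavors $q=(Q^\alpha,\tilde Q_\alpha)$ and no FI terms. Let $W$ be any polynomial without constant term in the mesons $\tilde Q_\alpha Q^\beta$. Sections 4 and 5 give an $\CN=2$ model with $\CN=1$ vacua on which $U(N)$ is broken to $\prod_kU(N_k)$. After a phase is absorbed into $A$,
\begin{equation}
W_{\rm tot}=\tilde Q_\alpha AQ^\alpha+\kappa^\alpha{}_\beta\,\tilde Q_\alpha Q^\beta+O(q^4).
\end{equation}
By (\ref{mass}), the quark masses in the $k$-th block are the singular values of $\lambda^{(k)}+\kappa$. Unbroken $\CN=2$ supersymmetry would require $[\kappa,\kappa^\dagger]=0$. Here $\kappa$ is an arbitrary complex matrix.

The eigenvalues $\lambda^{(k)}$ are moduli. They can be fixed at the roots of any polynomial, as in \cite{FIS}, by adding (\ref{spectator}) with a single-trace $U$. This is consistent because the quarks are neutral under the extra $U(1)$.

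The simplest case is fully explicit. Let $N_f=2$ and $W=\kappa\,\tilde Q_1Q^2$, with $\kappa$ now a number. The exact K\"ahler potential is (\ref{closed}) with
\begin{equation}
x=(v,Q^2,\tilde Q_1),\qquad y=(w,\tilde Q_2,-Q^1),\qquad
\CH=\kappa\,v\,\tilde Q_1Q^2 ,
\end{equation}
and the quark masses are
\begin{equation}
\sqrt{|\lambda^{(k)}|^2+\tfrac14|\kappa|^2}\ \pm\ \tfrac12|\kappa| .
\end{equation}
At $\lambda^{(k)}=0$, each of the hypermultiplets $(Q^1,\tilde Q_1)$ and $(Q^2,\tilde Q_2)$ splits into a massless chiral multiplet and one of mass $|\kappa|$.

\end{document}
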